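\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{eprop}[ethm]{Proposition}
\theoremstyle{definition}
\newtheorem{edefi}[ethm]{Definition}
\newtheorem{erem}[ethm]{Remark}
\newtheorem{eex}[ethm]{Example}

\newcommand{\Ent}{\mathbf{Ent}_\mu}
\newcommand{\Var}{\mathbf{Var}_\mu}
\newcommand{\Osc}{\mathbf{Osc}}
\newcommand{\Capa}{\mathit{Cap}_\mu}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title{\sl A short proof of the capacity criterion\\
for weak logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cattiaux, Gentil and Guillin characterized weak logarithmic Sobolev
inequalities by comparing the measure of a set with its capacity. We prove
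their theorem, with better constants, from Taylor's formula, Jensen's
inequality and one explicit test function. We also obtain their theorems on
entropic convergence by a single truncation, with faster rates.
\end{abstract}

\section{Introduction}

Weak functional inequalities measure the speed of convergence of a Markov
semigroup when no uniform exponential rate is available. R\"ockner and Wang
\cite{RW} developed them for the variance. The theory for the entropy is due to
Cattiaux, Gentil and Guillin \cite{CGG}; see \cite{CG,CCG} for later
developments. It rests on a measure-capacity criterion, from which \cite{CGG}
derives a Hardy type condition on the line and the comparisons with weak
Poincar\'e, super Poincar\'e and Beckner inequalities. The aim of this note is
to simplify the proof of this criterion.

We first fix the framework, which is that of \cite{CGG}. Let $\mu$ be an
absolutely continuous probability measure on a Riemannian manifold $M$, and put
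\[
\E(f)=\int|\nabla f|^2d\mu,\qquad
\Ent(g)=\int g\log\frac{g}{\int g\,d\mu}\,d\mu,\qquad
\Osc(f)=\sup f-\inf f .
\]
The space $H^1=H^1(M,\mu)$ is the closure of $C_b^\infty(M)$ for the norm
$(\int f^2d\mu+\E(f))^{1/2}$. We use freely the chain rule in $H^1$ for
Lipschitz, piecewise $C^1$ functions of one variable.

\begin{edefi}
Let $\beta:(0,\infty)\to\R^+$ be non-increasing. The weak logarithmic Sobolev
inequality with function $\beta$ is the statement that
\begin{equation}\tag{\textbf{WLSI}}
\Ent(f^2)\le\beta(s)\,\E(f)+s\,\Osc^2(f)
\end{equation}
for every $s>0$ and every bounded $f\in H^1$.
\end{edefi}

\begin{edefi}
The capacity of a measurable set $A$ with $\mu(A)\le1/2$ is
\[
\Capa(A)=\inf\bigl\{\E(g)\,;\ g\in H^1,\ \ind_A\le g\le\ind_\Omega
\text{ for some }\Omega\text{ with }\mu(\Omega)\le1/2\bigr\}.
\]
It is infinite if there is no such $g$. The conditions below are then regarded
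as satisfied by $A$.
\end{edefi}

The criterion \cite[Theorems 2.1 and 2.2]{CGG} has two parts. A \textbf{WLSI}
with function $\beta$ implies
\begin{equation}\label{eq-nec}
\mu(A)\log\Bigl(1+\frac1{2\mu(A)}\Bigr)\le\beta(s)\,\Capa(A)+s
\qquad(s>0,\ \mu(A)\le1/2).
\end{equation}
Conversely, and this is the substantial part, the condition
\begin{equation}\label{eq-suf}
\mu(A)\log\Bigl(1+\frac{e^2}{\mu(A)}\Bigr)\le\beta(s)\,\Capa(A)+s
\qquad(s>0,\ \mu(A)\le1/2)
\end{equation}
implies a \textbf{WLSI} with function $16\beta(3s/14)$.

The proofs of such converses that we know follow a scheme going back to Bobkov
and G\"otze \cite{BG} and to Barthe and Roberto \cite{BR}; see also
\cite{Chen,BCR} and \cite[Chapter 8]{BGL}. One centres the function with
Rothaus' lemma \cite{Rot}. One then passes from the entropy to an Orlicz norm,
or to a supremum of weighted $L^2$ norms, and evaluates this quantity on
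indicator functions. Finally one applies Maz'ya's capacitary inequality
\cite{Maz}, or repeats its proof by cutting the function along a geometric
sequence of levels. In \cite{CGG} this sequence has to start from a level
adapted to $s$, which requires several cases.

The proof in Section~\ref{sec-cap} quotes none of these results. Taylor's
formula on the segment from a median of $f$ to $f$ bounds the entropy by a
single weighted integral, and Jensen's inequality bounds the weight of each
level set. The capacities of the level sets are then integrated with the help
of the test function $\min(1,F^2/t)$. No duality, slicing or distinction of
cases is involved, and the resulting function is $4\beta(s)$.

We then turn to the three other theorems of \cite{CGG}, whose arXiv numbering
we follow. Section~\ref{sec-var} deduces Theorem 3.8, in which a variance
replaces the oscillation. Section~\ref{sec-conv}, which can be read
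independently, proves stronger forms of Theorems 5.2 and 5.5 on entropic
convergence.

\section{The measure-capacity criterion}\label{sec-cap}

\subsection{From the inequality to capacities}

We include the easy direction for completeness. The argument is that of
\cite{CGG}.

\begin{ethm}\label{thm-nec}
If $\mu$ satisfies a \textbf{WLSI} with function $\beta$, then \eqref{eq-nec}
holds.
\end{ethm}

\begin{proof}
Let $a=\mu(A)>0$, and let $g\in H^1$ satisfy $\ind_A\le g\le\ind_\Omega$ with
$\mu(\Omega)\le1/2$. The function $w=\ind_\Omega+\ind_A/(2a)$ has integral at
most $1$. Integrating $x\log(x/y)\ge x-y$ over $\Omega$, with $x=g^2$ and
$y=w\int g^2d\mu$, gives
\[
\Ent(g^2)\ge\int_\Omega g^2\log w\,d\mu=a\log\Bigl(1+\frac1{2a}\Bigr).
\]
Apply the \textbf{WLSI}, use $\Osc(g)\le1$, and take the infimum over $g$.
\end{proof}

\subsection{From capacities to the inequality}

Put $\varphi(a)=a\log(e^2/a)$ for $0<a\le1$, and $\varphi(0)=0$.

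\begin{ethm}\label{thm-main}
Let $\beta:(0,\infty)\to\R^+$ be non-increasing, and assume that
\begin{equation}\label{eq-hyp}
\varphi(\mu(A))\le\beta(s)\,\Capa(A)+s\qquad(s>0,\ \mu(A)\le1/2).
\end{equation}
Then $\mu$ satisfies a \textbf{WLSI} with function $4\beta$.
\end{ethm}

This contains \cite[Theorem 2.2]{CGG}, because \eqref{eq-suf} implies
\eqref{eq-hyp} and $4\beta(s)\le16\beta(3s/14)$.

\begin{proof}
Let $f\in H^1$ be bounded. Passing to $|f|+\varepsilon$ increases neither the
energy nor the oscillation, so, letting $\varepsilon\to0$ at the end, we may
assume that $\inf f>0$. Let $m$ be a median of $f$, and put
\[
F_+=(f-m)_+,\qquad F_-=(m-f)_+,\qquad A_t^\pm=\{F_\pm^2>t\}.
\]

\emph{The entropy.} For $0\le r\le1$ let $f_r=m+r(f-m)$, $N(r)=\int f_r^2d\mu$
and $H(r)=\Ent(f_r^2)$. The functions $f_r$ lie between two positive constants,
so we may differentiate under the integral sign:
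\[
H'(r)=2\int(f-m)f_r\log\frac{f_r^2}{N(r)}\,d\mu,\qquad
H''(r)=2\int(f-m)^2\log\frac{e^2f_r^2}{N(r)}\,d\mu-\frac{N'(r)^2}{N(r)} .
\]
Since $f_0$ is constant, $H(0)=H'(0)=0$. By Taylor's formula,
$H(1)=H''(r)/2$ for some $r\in(0,1)$. For this $r$, the function
$\rho=f_r^2/N(r)$ is a probability density, so Jensen's inequality gives
$\int_A\log(e^2\rho)\,d\mu\le\varphi(\mu(A))$ for every measurable $A$. Using
$F_\pm^2=\int_0^\infty\ind_{A_t^\pm}\,dt$, we get
\begin{equation}\label{eq-ent}
\Ent(f^2)\le\int(f-m)^2\log(e^2\rho)\,d\mu
\le\sum_\pm\int_0^\infty\varphi\bigl(\mu(A_t^\pm)\bigr)\,dt .
\end{equation}

\emph{The capacities.} The function $\min(1,F_\pm^2/t)$ equals $1$ on
$A_t^\pm$ and vanishes outside $\{F_\pm>0\}$, a set of measure at most $1/2$.
Hence
\[
\Capa(A_t^\pm)\le\frac4{t^2}\int_{\{0<F_\pm^2\le t\}}F_\pm^2\,|\nabla f|^2d\mu .
\]
Integrate in $t$. Since $\int_{x}^\infty t^{-2}dt=1/x$, the factor $F_\pm^2$
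cancels, and
\begin{equation}\label{eq-cap}
\sum_\pm\int_0^\infty\Capa(A_t^\pm)\,dt\le4\,\E(f).
\end{equation}

Finally, $A_t^\pm$ is empty for $t\ge\sup F_\pm^2$. For smaller $t$ we insert
\eqref{eq-hyp} in \eqref{eq-ent}, and \eqref{eq-cap} yields
\[
\Ent(f^2)\le4\beta(s)\,\E(f)+s\bigl(\sup F_+^2+\sup F_-^2\bigr)
\le4\beta(s)\,\E(f)+s\,\Osc^2(f).\qedhere
\]
\end{proof}

\begin{erem}
Both steps have classical antecedents.
\begin{itemize}
\item Differentiating the entropy twice along a line is the opening of the
usual proof of Rothaus' lemma; see \cite[Section 5.1]{BGL}. That proof goes on
to eliminate the weight $\log\rho$ by the entropy inequality, after which
\cite{BR,CGG} bring weights back by duality. Keeping $\rho$ makes both
operations unnecessary.
\item Inequality \eqref{eq-cap} is Maz'ya's capacitary inequality, with his
constant $4$; see \cite{Maz}, and \cite{FU} for Dirichlet forms. The familiar
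test function $\min(1,F/\sqrt t)$ gives the weak type estimate (see for
instance \cite{Mil}), but the resulting integral in $t$ diverges
logarithmically. Squaring the test function removes the divergence. We know no
reference for this derivation, though it may well have been noticed before.
\end{itemize}
\end{erem}

\begin{erem}\label{rem-four}
For $0<a\le1/2$ we have $(1+\frac1{2a})^4\ge(2/a)^2\ge e^2/a$, that is,
$\varphi(a)\le4a\log(1+\frac1{2a})$. By Theorem~\ref{thm-nec}, a \textbf{WLSI}
with function $\beta$ therefore implies
\[
\varphi(\mu(A))\le4\beta(s)\,\Capa(A)+4s .
\]
Thus \eqref{eq-hyp} characterizes \textbf{WLSI} up to factors $4$.
\end{erem}

\section{Link with an inequality with a variance remainder}\label{sec-var}

The oscillation appeared only in the last line of the previous proof. If
Markov's inequality is used there instead, we obtain the following statement.

\begin{ethm}\label{thm-var}
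If $\mu$ satisfies a \textbf{WLSI} with function $\beta$, then for all
$f\in H^1$ and $u>0$,
\[
\Ent(f^2)\le16\,\beta\bigl((u/24)^3\bigr)\,\E(f)+\sqrt3\,u\,\Var(f^2)^{1/2}.
\]
\end{ethm}

Theorem 3.8 of \cite{CGG} is the same inequality for small $u$, with the
coefficient $16\beta(\kappa u^3/\log^6(1/u))$. It follows with
$\kappa=24^{-3}$ for $u\le1/e$.

\begin{proof}
Passing to $\min(n,\max(|f|,1/n))$ increases neither $\E(f)$ nor $\Var(f^2)$.
By Fatou's lemma we may thus assume that $f$ lies between two positive
constants, and keep the previous notation. Let $\sigma^2=\int(f-m)^4d\mu$. Then
$\mu(A_t^\pm)\le\sigma^2/t^2$, while $\log x\le x-1$ at $x=a^{-1/4}$ gives
$\varphi(a)\le4a^{3/4}$. Together with Remark~\ref{rem-four}, this shows that
\[
\varphi\bigl(\mu(A_t^\pm)\bigr)\le4\beta(s)\,\Capa(A_t^\pm)
+4\min\bigl(s,(\sigma/t)^{3/2}\bigr).
\]
The integral of the minimum over $t>0$ is $3\sigma s^{1/3}$. Inequalities
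\eqref{eq-ent} and \eqref{eq-cap}, whose proofs did not use \eqref{eq-hyp},
give
\[
\Ent(f^2)\le16\beta(s)\,\E(f)+24\,s^{1/3}\sigma .
\]
Take $s=(u/24)^3$. It remains to bound $\sigma$, which we do as in \cite{CGG}.
With $N=\int f^2d\mu$, we have $|f^2-N|\ge|m^2-N|$ on a set of measure at least
$1/2$. Therefore
\[
\sigma^2\le\int(f^2-m^2)^2d\mu=\Var(f^2)+(m^2-N)^2\le3\,\Var(f^2).\qedhere
\]
\end{proof}

\section{Convergence to equilibrium in entropy}\label{sec-conv}

Let $(\PP_t)_{t\ge0}$ be the symmetric Markov semigroup of the Dirichlet form
$\frac12\E$ on $H^1$. When $d\mu=e^{-2V}dx$ on $\R^n$, it is the semigroup of
the diffusion $dX_t=dB_t-\nabla V(X_t)dt$, assumed non-explosive. In that case
$\PP_t\nu$ denotes the density with respect to $\mu$ of the law of $X_t$, when
$X_0$ has law $\nu$.

\subsection{Bounded initial data}

Put
\[
D(t)=\sup\{\Ent(\PP_tg)\,;\ 0\le g\le1\}.
\]
The following estimates are standard; compare \cite[Theorem 2.1]{RW} and
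\cite[Proposition 4.1]{CGG}.

\begin{eprop}\label{prop-D}
A \textbf{WLSI} with function $\beta$ implies $D(t)\le s+e^{-2t/\beta(s)}$ for
all $s,t>0$, where the exponential is read as $0$ if $\beta(s)=0$. A
Poincar\'e inequality $\Var(f)\le C_P\,\E(f)$ implies $D(t)\le e^{-t/C_P}$.
\end{eprop}

\begin{proof}
By approximation we may assume that $0<\inf g\le g\le1$. From $\log x\le x-1$
we get $\Ent(g)\le\Var(g)/\int g\,d\mu\le1$. Under a \textbf{WLSI}, the
function $I(t)=\Ent(\PP_tg)$ satisfies
\[
\beta(s)I'(t)=-2\beta(s)\,\E\bigl(\sqrt{\PP_tg}\bigr)\le-2\bigl(I(t)-s\bigr),
\]
and Gronwall's lemma gives the first claim. Under a Poincar\'e inequality, the
identity $\frac d{dt}\Var(\PP_tg)=-\E(\PP_tg)$ gives
\[
I(t)\le\frac{\Var(\PP_tg)}{\int g\,d\mu}
\le e^{-t/C_P}\frac{\Var(g)}{\int g\,d\mu}\le e^{-t/C_P}.\qedhere
\]
\end{proof}

\subsection{Unbounded initial data}

Theorems 5.2 and 5.5 of \cite{CGG} assume that, at some time $t_0$, the density
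$h=\PP_{t_0}\nu$ satisfies
\begin{equation}\label{eq-mom}
\Bigl(\int h\log_+^ph\,d\mu\Bigr)^{1/p}\le c\,p\qquad(p=1,2,\dots)
\end{equation}
for some $c>0$. They are proved there by truncating the density and iterating
in time. We keep the truncation. No iteration is needed, because
\eqref{eq-mom} forces $h$ to belong to $L^{1+\delta}(\mu)$ for some $\delta>0$.

\begin{ethm}\label{thm-conv}
Let $h$ be a probability density satisfying \eqref{eq-mom}. With $C=3+8ec$ and
$\gamma=1/(1+4ec)$, we have for all $t>0$
\[
\Ent(\PP_th)\le C\,D(t)^\gamma .
\]
\end{ethm}

\begin{proof}
Let $\delta=1/(2ec)$. Expanding the exponential and using $p^p\le e^pp!$, we
find
\[
\int h^{1+\delta}d\mu\le\int h\,e^{\delta\log_+h}d\mu
\le\sum_{p\ge0}(ec\delta)^p=2 .
\]
For $K>0$ let $g=h\ind_{\{h>K\}}$ and $a=\int g\,d\mu\le2K^{-\delta}$. On
$\{h>K\}$ we have
$\log h\le\frac2\delta h^{\delta/2}\le\frac2\delta K^{-\delta/2}h^\delta$.
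Since also $-a\log a\le\sqrt a$,
\[
\Ent(g)=\int g\log g\,d\mu-a\log a\le(8ec+2)K^{-\delta/2}.
\]
The entropy is convex and homogeneous of degree one, hence subadditive, and by
Jensen's inequality it does not increase under $\PP_t$. As $0\le h-g\le K$,
\[
\Ent(\PP_th)\le\Ent\bigl(\PP_t(h-g)\bigr)+\Ent(g)
\le K\,D(t)+(8ec+2)K^{-\delta/2}.
\]
Choose $K=D(t)^{-2/(2+\delta)}$, or let $K\to\infty$ if $D(t)=0$, and note that
$\delta/(2+\delta)=\gamma$.
\end{proof}

The rate attached to a \textbf{WLSI} in \cite[Proposition 4.1]{CGG} depends on
a fixed parameter $\eta>0$. Written as a generalized inverse, it is
\[
\xi(t)=\inf\{s>0\,;\ \beta(s)\log(\eta/s)\le2t\},
\]
and it tends to $0$ as $t\to\infty$.

\begin{ecor}\label{cor-wls}
Assume that $\mu$ satisfies a \textbf{WLSI} with function $\beta$ and that
$\PP_{t_0}\nu$ satisfies \eqref{eq-mom}. Then for all $k>0$ and $t>2t_0/k$,
\[
\Ent(\PP_{kt}\nu)\le C\Bigl(\xi(t)+\bigl(\xi(t)/\eta\bigr)^{k/2}\Bigr)^\gamma .
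\]
In particular, if also $\xi(t)\le1/e$, then
$\Ent(\PP_{kt}\nu)\le C'\log^{-k}(1/\xi(t))$, where $C'$ depends only on $c$,
$k$ and $\eta$.
\end{ecor}

\begin{proof}
We have $kt-t_0\ge kt/2$. If $\beta(s)\log(\eta/s)\le2t$,
Proposition~\ref{prop-D} therefore gives $D(kt-t_0)\le s+(s/\eta)^{k/2}$. Take
the infimum over these $s$ and apply Theorem~\ref{thm-conv}. The last claim
holds because $x^b\log^k(1/x)$ is bounded on $(0,1)$ for every $b>0$.
\end{proof}

This contains \cite[Theorem 5.2]{CGG}, where the bound is a constant times
$\log^{-k(1-\varepsilon)}(1/\xi(t))$.

We finish with the measures $d\mu_\alpha=Z_\alpha e^{-|x|^\alpha}dx$ on $\R$,
$1\le\alpha\le2$. Two classical facts will be used. Every log-concave
probability measure, and so each $\mu_\alpha$, satisfies a Poincar\'e
inequality \cite{Bob}. The Gaussian measure $\mu=\mu_2$ satisfies Gross'
inequality $\Ent(f^2)\le\E(f)$, equivalently
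$\Ent(\PP_th)\le e^{-2t}\Ent(h)$ for all densities $h$
\cite{Gross}, \cite[Section 5.2]{BGL}.

\begin{ecor}\label{cor-poinc}
Assume that $\mu$ satisfies a Poincar\'e inequality with constant $C_P$ and
that $\PP_{t_0}\nu$ satisfies \eqref{eq-mom}. Then for all $t>0$,
\[
\Ent(\PP_{t+t_0}\nu)\le C\,e^{-\gamma t/C_P}.
\]
Moreover, if $\mu=\mu_\alpha$ with $1\le\alpha\le2$ and if
$0<\varepsilon\le1$, then for all large $t$,
\[
\Ent(\PP_{t+t_0}\nu)\le e^{1-t^\theta},\qquad
\theta=\frac{(1-\varepsilon)\alpha}{2-\varepsilon\alpha}.
\]
\end{ecor}

\begin{proof}
The first bound combines Proposition~\ref{prop-D} and Theorem~\ref{thm-conv}.
It implies the second when $\alpha<2$, since then $\theta<1$. When $\alpha=2$
we have $\theta=1$, and Gross' inequality gives
$\Ent(\PP_{t+t_0}\nu)\le c\,e^{-2t}\le e^{1-t}$ for large $t$.
\end{proof}

The second bound is \cite[Theorem 5.5]{CGG}, and the first shows that the decay
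is in fact exponential. It is known that a Poincar\'e inequality gives
exponential convergence for densities in $L^q(\mu)$ with $q>1$; see
\cite[Section 2.1]{CG} and \cite{CGR}. What we add is the observation that
\eqref{eq-mom} falls under this case.

\begin{eex}
Let $d\mu=e^{-2|x|}dx$, for which $C_P=1$, and let
$d\nu=\frac\lambda2e^{-\lambda|x|}dx$ with $0<\lambda\le1$. In
\cite[Section 5.3]{CGG} it is shown that $\PP_t\nu$ never belongs to
$L^2(\mu)$, and the entropy is bounded by
$\exp(1-t^{(1-\varepsilon)/(2-\varepsilon)})$ for large $t$. Here
$h=d\nu/d\mu$ satisfies $\log_+h\le2|x|$, and
$\int|x|^pd\nu=p!\,\lambda^{-p}$. So \eqref{eq-mom} holds with $t_0=0$ and
$c=2/\lambda$, and Corollary~\ref{cor-poinc} gives, for all $t>0$,
\[
\Ent(\PP_t\nu)\le\Bigl(3+\frac{16e}\lambda\Bigr)
\exp\Bigl(-\frac{\lambda t}{\lambda+8e}\Bigr).
\]
\end{eex}

\end{document}
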